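# Independent-Electron Bounds on the Phase of the Transmission Amplitude in Quantum Dots at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the phase $\alpha$ of the thermally averaged transmission amplitude through a quantum dot can advance when the electrons do not interact. For a time-reversal invariant dot with one channel per lead and $M$ resonances, $\alpha$ gains at most $\pi M$, the total increase of the Friedel phase. This holds at every temperature, for arbitrary widths and overlaps of the resonances, and for any non-resonant background. Without time-reversal invariance, or with several channels, the bound is $2\pi M$. Both bounds are attained. For a single resonance, the increase by $2\pi$ found by Hackenbroich and Weidenmüller occurs only below a critical temperature.

---

The phase of an electron transmitted through a quantum dot is measured by placing the dot in one arm of an Aharonov–Bohm (AB) interferometer and following the flux oscillations of the current as the plunger voltage is varied [1,2]. In the first experiment [1], the oscillations had the same phase at successive resonances and shifted abruptly by $\pi$ within each of them. Hackenbroich and Weidenmüller [3] proposed an explanation in terms of independent electrons. They added a small non-resonant amplitude to one Breit–Wigner resonance and averaged over the Fermi distribution. For suitable parameters they found that the transmission phase $\alpha$ increases by $2\pi$, with a steep part near the center of the resonance. The abrupt shift was later traced to the Onsager symmetry of the two-terminal device [4]. The two-path description of Ref. [3] does, however, apply to open interferometers [2], and the thermally averaged amplitude is the quantity with which such experiments are compared [5,6].

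In this paper we ask which phase changes independent electrons can produce, for any number of resonances and at any temperature. We show (i) that in a time-reversal invariant single-channel dot, $\alpha$ gains at most $\pi$ per resonance, half the increase found in Ref. [3]. We also give a version of this bound for a finite range of the plunger voltage. We show (ii) that in every other case the total variation of $\alpha$ is at most $2\pi$ per resonance. Finally, (iii) we obtain the necessary and sufficient condition for the increase by $2\pi$ over a single resonance.

At zero temperature the problem is well understood [7]. Time-reversal invariance forces $\alpha$ to follow the Friedel phase, apart from jumps by $\pi$ at the real zeros of the transmission amplitude. All other zeros come in complex conjugate pairs. The statistics of the jumps has been studied in Ref. [8]. Thermal averaging adds amplitudes with different phases. It destroys both the relation to the Friedel phase and the pairing of the zeros, and it turns a rational amplitude into a transcendental one. The finite-temperature results known to us concern specific models. They include a thermal mechanism for phase lapses in a few-level dot with interaction [9], the width of the lapse in a two-level dot [10], and numerical renormalization group calculations [6]. We know of no earlier bound for general dots at nonzero temperature.

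We use the two-path model of Ref. [3] and put $k_B=1$. The plunger voltage shifts all levels rigidly, which is equivalent to a change of the Fermi energy $\mu$. The part of the conductance that depends on the flux $\Phi$ is proportional to $\mathrm{Re}\,[e^{-2\pi i\Phi/\Phi_0}A(\mu)]$, where

$$
A(\mu)=|A|e^{i\alpha}=\int dE\,W(E-\mu)\,t(E),\qquad W(E)=\frac{1}{4T\cosh^2(E/2T)} . \tag{1}
$$

Here $t=\sum_{ab}t^{R*}_{ab}t^L_{ab}(E)$ is built from the constant amplitudes $t^R_{ab}$ of the reference arm and the amplitudes $t^L_{ab}$ of the arm containing the dot. For $M$ resonances with energies $E_n$ and widths $\Gamma_n>0$,

$$
t(E)=\frac{r(E)}{D(E)},\qquad D(E)=\prod_{n=1}^M\left(E-E_n+\tfrac i2\Gamma_n\right), \tag{2}
$$

with a polynomial $r$ of degree at most $M$. The non-resonant background is $t(\infty)$. The Friedel phase $\theta=-\arg D$ increases monotonically, by $\pi M$ in total. We write $P(E)=\prod_n(E-E_n-\frac i2\Gamma_n)$, so that $P=|D|e^{i\theta}$ on the real axis.

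For a time-reversal invariant dot with one channel per lead, the scattering matrix is $S=(1-iK)/(1+iK)$, up to constant channel phases. The matrix $K=K_0+V^T(E-H)^{-1}V$ is real symmetric, $H$ is the Hamiltonian of the closed dot, and $K_0$ describes direct processes. Since $S_{21}=-2iK_{21}/\det(1+iK)$, the polynomial $r$ is *real* apart from a constant phase [7]. Dropping that phase, we have

$$
t(E)=\rho(E)\,e^{i\theta(E)},\qquad \rho=r/|D|\ \text{ real}. \tag{3}
$$

We denote by $\Delta\alpha$ and $\Delta\theta$ the changes of the two phases over an interval of $\mu$. We assume throughout that $A$ does not vanish on that interval, so that $\alpha$ is defined. Let $A_{\min}$ be the minimum of $|A|$ on the interval, and $t_{\max}$ the supremum of $|t|$ on the real axis. Our main result is that *for real $r$, every $T>0$ and every finite interval,*

$$
\Delta\alpha\le\Delta\theta+\pi\left(3+\frac{4\,t_{\max}}{A_{\min}}\right), \tag{4}
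$$

*and that over the whole axis*

$$
\Delta\alpha\le\pi M . \tag{5}
$$

The last term of Eq. (4) contains neither the length of the interval nor the number of resonances. *For arbitrary complex $r$* we shall find instead

$$
\int_{-\infty}^{\infty}\left|\frac{d\alpha}{d\mu}\right|d\mu\le2\pi M . \tag{6}
$$

To prove Eq. (4), we first replace the thermal average by a differential equation. The Fourier transform of $W$ is

$$
\frac{\pi T\tau}{\sinh\pi T\tau}=\prod_{j\ge1}\left(1+\frac{T^2\tau^2}{j^2}\right)^{-1}.
$$

The $j$th factor is the transform of the probability density $(j/2T)e^{-j|E|/T}$, whose variance is $2T^2/j^2$. For even $N$, let $A_N=|A_N|e^{i\alpha_N}$ be the convolution of $t$ with the first $N/2$ of these densities. This function is real-analytic and obeys

$$
Q(\partial_\mu)A_N=\tilde\rho\,e^{i\theta},\qquad Q(s)=\prod_{j=1}^N(s-b_j). \tag{7}
$$

The $b_j$ are the distinct real numbers $\pm1/T,\dots,\pm N/2T$, and $\tilde\rho$ is a real multiple of $\rho$. The remaining densities combine into an even density with variance less than $4T^2/N$. Moreover, $A_N-T^2A_N''$ is an average of $t$, so that $|A_N''|\le2t_{\max}/T^2$. Taylor's formula therefore gives $|A-A_N|\le4t_{\max}/N$.

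We are going to show that

$$
\Delta\alpha_N\le\Delta\theta+\pi N \tag{8}
$$

on every finite interval on which $A_N\neq0$. If $N$ is the smallest even integer exceeding $4t_{\max}/A_{\min}$, then $A_N\ne0$ and $|\alpha-\alpha_N|<\pi/2$ on the interval, and Eq. (4) follows. In proving Eq. (8) we may assume $M\ge N$. Indeed, extra factors $(E-E')/(E-E'+i\Gamma')$ preserve the form (3), and their effect on $A_N$ and $\Delta\theta$ in a fixed interval vanishes as $E'\to\infty$.

The proof of Eq. (8) uses two auxiliary statements. The first is a counting rule of the Sturm and Budan–Fourier type, closely related to the known decrease of sign changes in tridiagonal differential systems [11]. The Cauchy index $I(u/v)$ is the number of jumps of $u/v$ from $-\infty$ to $+\infty$, minus the number of jumps in the opposite direction [12]. The sum $I(u/v)+I(v/u)$ equals half the change of $\mathrm{sgn}(uv)$ between the end points. We take the end points not to be isolated zeros of any of the functions involved.

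*Let $y_0,\dots,y_{n+1}$ be real-analytic functions on a closed interval, or real polynomials on the whole axis. Suppose that none of $y_1,\dots,y_n$ vanishes identically, and that*

$$
y_j'=p_jy_{j-1}+d_jy_j+q_jy_{j+1},\qquad j=1,\dots,n, \tag{9}
$$

*with real-analytic coefficients and $p_j,q_j>0$. Let $\sigma_j$ be half the change of $\mathrm{sgn}(y_{j-1}y_j)$ between the end points. Then*

$$
I(y_0/y_1)+\sum_{j=2}^n\sigma_j+I(y_{n+1}/y_n)\ge c , \tag{10}
$$

*where $c=0$ for $n=1$, and $c$ is the number of distinct common zeros of $y_0$ and $y_1$ for $n\geq2$.*

To see this, we write the left-hand side as $\sum_{j=1}^n[I(y_{j-1}/y_j)+I(y_{j+1}/y_j)]$. At a zero of $y_j$, Eq. (9) shows that $p_jy_{j-1}/y_j+q_jy_{j+1}/y_j$ has a simple pole with positive residue. If one of the two ratios is finite, the other contributes $+1$. Otherwise they have poles of equal order. If that order exceeds one, their contributions cancel. If it equals one, at least one residue is positive. Hence no zero gives a negative contribution.

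At a common zero of $y_0$ and $y_1$, the term $j=1$ contributes $+1$ unless both of its ratios are singular. In that case $y_2$ vanishes to the same order as $y_0$, the ratio $y_1/y_2$ is finite, and the term $j=2$ contributes $+1$. This proves Eq. (10).

The second statement limits how closely a sum of exponentials can compensate the Friedel phase. It is here that we use the position of the poles in the lower half plane.

*Let $M\ge2$, let $b_1,\dots,b_N$ be any distinct real numbers, and let $h(E)=\sum_jc_je^{-b_jE}$ with complex $c_j$. Put $x=\mu-E$ for some real $\mu$, and let $0\le k\le N$. Then*

$$
h=O(x^{N-k})\quad\text{and}\quad\mathrm{Im}\,(he^{i\theta})=O(x^{N+k})\qquad\text{imply}\qquad h=0 . \tag{11}
$$

For $k=0$ this follows from the Vandermonde determinant. For $k\ge1$ we shift the energy so that $\mu=0$, put $\ell=N-k$, and replace $e^{i\theta}$ by $P$. The hypotheses are $2\ell+2k=2N$ real linear conditions on the $2N$ real parameters of $h$. Suppose that they have a nonzero solution. Then the conditions are linearly dependent. Thus there are a complex polynomial $v$ of degree less than $\ell$ and a real polynomial $u$ containing only the powers $\ell,\dots,N+k-1$, not both zero, such that

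$$
\mathrm{Im}\,\big[v(\partial_E)h+u(\partial_E)(Ph)\big]_{E=0}=0\qquad\text{for all } c_1,\dots,c_N .
$$

Since $u(\partial_E)(Pe^{sE})|_{E=0}=P(\partial_s)u(s)$, the polynomial

$$
B(s)=P(\partial_s)u(s)+v(s) \tag{12}
$$

vanishes at the $N$ real points $-b_j$. This excludes $u=0$. Because $P(0)\ne0$, the polynomials $B$ and $u$ have the same degree $m$, and $N\le m\le N+k-1$.

The zeros of $P$ lie in the upper half plane. By the Hermite–Biehler theorem [12], $P=P_0-i\gamma P_1$, where $\gamma=\sum_n\Gamma_n/2$ and $P_0,P_1$ are monic real polynomials of degrees $M$ and $M-1$ with simple, real, interlacing zeros. The Euclidean algorithm then yields monic polynomials $P_j$ of degree $M-j$ with simple real zeros, such that

$$
EP_j=P_{j-1}+d_jP_j+q_jP_{j+1},\qquad q_j>0,\qquad j=1,\dots,M,
$$

with $P_M=1$, $P_{M+1}=0$ and $q_M=1$. We put $y_0=\mathrm{Re}\,B$ and $y_1=-\mathrm{Im}\,B/\gamma$. We define $y_2,\dots,y_{M+1}$ by Eq. (9), using these $d_j,q_j$ and $p_j=1$. By induction, $y_j-P_j(\partial_s)u$ is a polynomial of degree less than $\ell$.

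Since $m-1\ge\ell$, each $y_j$ with $j\le M$ has degree $m$, with leading coefficient $P_j(0)$ times that of $u$, unless $P_j(0)=0$. In that case $y_j$ has degree $m-1$, and $P_{j-1}(0)P_{j+1}(0)<0$.

We now bound the three terms of Eq. (10) on the whole axis, with $n=M$. The $c\ge N$ common zeros give $I(y_0/y_1)\le\deg y_1-c$. We have $\sigma_j=0$ whenever $y_{j-1}$ and $y_j$ both have degree $m$, and $\sigma_j+\sigma_{j+1}=0$ whenever $P_j(0)=0$. Only $\sigma_2$ can remain uncompensated, namely when $\deg y_1=m-1$. Hence $\sum_{j\ge2}\sigma_j\le m-\deg y_1$. Finally, $y_{M+1}$ either vanishes identically or has at most $\ell-1$ zeros, so that $I(y_{M+1}/y_M)\le\ell$. Equation (10) now gives

$$
2N\le2c\le m+\ell\le2N-1 .
$$

This contradiction proves the statement (11).

We return to Eq. (7) and construct from it a chain of the form (9). For each $\mu$ and $k=1,\dots,N$, there is a unique exponential sum $h_k(E;\mu)$ with exponents $-b_j$ such that

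$$
h_ke^{i\theta(E)}=x^{N-k}+O(x^{N-k+1}),\qquad\mathrm{Im}\,(h_ke^{i\theta(E)})=\beta_kx^{N+k-1}+O(x^{N+k}). \tag{13}
$$

Indeed, the requirements $h=O(x^{N-k})$ and $\mathrm{Im}(he^{i\theta})=O(x^{N+k-1})$ are $2N-1$ real conditions. By (11), their solutions form a real line, and the coefficient $\beta_k$ does not vanish. The leading coefficient of $he^{i\theta}$ is real, and by (11) with $k-1$ in place of $k$ it does not vanish either. It can therefore be normalized to unity. Being the solution of a nonsingular linear system, $h_k$ depends analytically on $\mu$.

All $\beta_k$ are *negative*. To show this, we replace the $b_j$ by $\epsilon b_j$ and let $\epsilon$ decrease from 1 to 0. By (11), $\beta_k$ keeps its sign for $\epsilon>0$. Taking divided differences as a basis, we see that the exponential sums tend to the polynomials of degree less than $N$.

The limiting problem is a Padé approximation. We choose $\theta(\mu)=0$ and put $\xi=E-\mu=-x$. Since $|P/D|<1$ in the upper half plane, $\tan\theta$ is a rational function of degree $M$ that maps this half plane into itself. Consequently

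$$
\tan\theta=\sum_{n=1}^M\frac{\nu_n\,\xi}{1-\lambda_n\xi},
$$

with $\nu_n>0$ and distinct real $\lambda_n$. We write $h_k=x^{N-k}(R_1+iR_2)$, where $R_1$ and $R_2$ are real polynomials in $\xi$ of degree less than $k$. The normalization means that $R_1=\xi^{k-1}\chi(1/\xi)$ with $\chi$ monic of degree $k-1$. Then

$$
R_1\tan\theta=(\text{polynomial of degree}<k)+\sum_{j\ge0}\xi^{k+j}\sum_n\nu_n\lambda_n^j\,\chi(\lambda_n).
$$

Equation (13) requires that $R_2$ cancel the polynomial, and that $\chi$ be orthogonal to all lower powers with respect to the weights $\nu_n$. As $M\ge N$, this limiting system is nonsingular. It gives $\beta_k=-\sum_n\nu_n\chi(\lambda_n)^2<0$, as claimed.

We complete the set by $h_0=-ih_1$, $\beta_0=-1$ and $h_{N+1}=0$. Differentiation of Eq. (13) at fixed $E$ yields

$$
\partial_\mu h_k=(N+k-1)\frac{\beta_k}{\beta_{k-1}}\,h_{k-1}+d_kh_k+(N-k)\,h_{k+1},\qquad k=1,\dots,N, \tag{14}
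$$

with some real functions $d_k(\mu)$. To check this, we subtract the first and third terms on the right from the left-hand side. The difference is $O(x^{N-k})$, and its product with $e^{i\theta}$ has imaginary part $O(x^{N+k-1})$. It is therefore a real multiple of $h_k$.

For $h=\sum_jc_je^{-b_jE}$ we define

$$
\langle h\rangle=\sum_jc_je^{-b_j\mu}\,Q_j(\partial_\mu)A_N(\mu),\qquad Q_j(s)=\frac{Q(s)}{s-b_j}.
$$

For fixed $c_j$, Eq. (7) gives $d\langle h\rangle/d\mu=\tilde\rho\,h(\mu)e^{i\theta(\mu)}$. The functions $y_k(\mu)=\mathrm{Im}\langle h_k\rangle$ with $k\geq1$ thus obey

$$
y_k'=\mathrm{Im}\langle\partial_\mu h_k\rangle+\tilde\rho\;\mathrm{Im}\,(h_ke^{i\theta})\big|_{E=\mu}.
$$

The last term vanishes by Eq. (13). *This is the step that needs $\rho$ to be real.* By Eq. (14), the $y_k$ satisfy Eq. (9) with positive $p_k$ and $q_k$. Here $y_0=\mathrm{Im}\langle h_0\rangle$, and since $y_{N+1}=0$ we may take $q_N=1$.

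The first member of the set is $h_1=(N-1)!\,e^{-i\theta(\mu)}\sum_je^{b_jx}/Q'(b_j)$. The Lagrange identity $\sum_jQ_j(s)/Q'(b_j)=1$ then gives

$$
y_0+iy_1=-(N-1)!\,\big(A_Ne^{-i\theta}\big)^* . \tag{15}
$$

If $y_1$ vanishes identically, then $\Delta\alpha_N=\Delta\theta$. Otherwise we stop the chain at the first $n\le N$ for which $y_{n+1}$ vanishes identically. Equation (10) gives $I(y_0/y_1)\ge-(N-1)$. The ratio $y_0/y_1$ is the cotangent of the argument of $y_0+iy_1$. That argument therefore changes by more than $\pi[I(y_0/y_1)-1]\ge-\pi N$. By Eq. (15), its change is $\Delta\theta-\Delta\alpha_N$. This proves Eq. (8), and with it Eq. (4).

To obtain Eq. (5), we must remove the last term of Eq. (4). We first assume a nonzero background and normalize $t(\infty)=1$. The amplitude $t_J(E)=\prod_{j=1}^Jt(E-jL)$ has a real numerator and $JM$ resonances. As $L\to\infty$ at fixed $J$, it differs from $1+\sum_j[t(E-jL)-1]$ by terms that vanish uniformly. Its thermal average therefore approaches $\prod_jA(\mu-jL)$ uniformly. The total phase change becomes $J\Delta\alpha$, while $t_{\max}$ and $A_{\min}$ tend to their values for a single copy. Equation (4) gives

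$$
J\Delta\alpha\le\pi JM+\pi\left(3+4t_{\max}/A_{\min}\right),
$$

and $J\to\infty$ yields Eq. (5).

If the background vanishes, $r$ has degree $M-\nu$ with $\nu\geq1$, and $A(\mu)/t(\mu)\to1$ for $|\mu|\to\infty$. We multiply $t$ by $(1+iE/L)^\nu=[(1+E^2/L^2)/(1-iE/L)]^\nu$. The product has the form (3), with $M+\nu$ resonances and a nonzero background. Because $W$ decays exponentially, its thermal average is $A(\mu)(1+i\mu/L)^\nu[1+O(1/L)]$, uniformly in $\mu$. Hence $\Delta\alpha+\pi\nu\le\pi(M+\nu)$, and Eq. (5) holds in this case as well.

The proof of Eq. (6) is much shorter. The product formula for the Fourier transform shows that $W$ is a Pólya frequency function. By Schoenberg's theorem [13], convolution with $W$ does not increase the number of sign changes of a bounded real function. For any angle $\varphi$, the function $\mathrm{Im}(e^{-i\varphi}t)=\mathrm{Im}(e^{-i\varphi}rP)/|D|^2$ has at most $2M$ sign changes. The same is then true of $\mathrm{Im}(e^{-i\varphi}A)$. Thus $\alpha$ passes through the value $\varphi$ modulo $\pi$ at most $2M$ times. Integration over $0<\varphi<\pi$ gives Eq. (6).

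Neither Eq. (5) nor Eq. (6) can be improved. Every amplitude (2) with $|t|<1$ occurs in a unitary scattering matrix with the same poles. One chooses a polynomial $g$ with $|g|^2=|D|^2-|r|^2$ on the real axis and takes $g/D$ and $g^*/D$ as diagonal elements, $ir/D$ and $ir^*/D$ as off-diagonal elements. This matrix is symmetric if $r$ is real.

For a nonzero background, $\Delta\alpha$ is $2\pi$ times the number of zeros of $A$ in the upper half plane. At low temperature, $A=t+(\pi^2T^2/6)t''+O(T^4)$. Complex zeros of $t$ then remain in their half planes. By Eq. (3), a simple real zero $E_z$ acquires the imaginary part

$$
-\frac{\pi^2T^2}{3}\,\theta'(E_z)+O(T^4)<0 . \tag{16}
$$

It produces a lapse by $-\pi$ with a width proportional to $T^2$, as found for two levels in Ref. [10]. A real $r$ with $n$ conjugate pairs of zeros and $M-2n$ simple real zeros thus gives $\Delta\alpha=2\pi n$. A complex $r$ gives any $n\le M$. Since only ratios of energies to $T$ enter, such dots exist for every temperature. With a background, the possible values of $\Delta\alpha/2\pi$ are therefore exactly $0,1,\dots,\lfloor M/2\rfloor$ for real $r$, and exactly $0,1,\dots,M$ in general. Without a background, a constant $r$ gives $\Delta\alpha=\pi M$ at low temperature for every $M$.

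We finally turn to the case treated in Ref. [3], $t=t_0+t_1/(E-E_0+i\Gamma/2)$ with $t_0,t_1\ne0$. The average is expressed by the trigamma function (cf. Ref. [10]),

$$
A=t_0+t_1F_T(\mu),\qquad F_T(\mu)=\frac{1}{2\pi iT}\,\psi'\!\left(\frac12+\frac{\Gamma}{4\pi T}-i\,\frac{\mu-E_0}{2\pi T}\right). \tag{17}
$$

As $\mu$ runs over the real axis, $F_T$ describes a closed curve through the origin. The argument leading to Eq. (6), applied to $F_T$ plus an arbitrary constant, shows that this curve crosses no straight line more than twice. It is therefore convex, as in the work of Pólya and Schoenberg on convexity-preserving kernels [14]. The phase gains $2\pi$ if and only if $-t_0/t_1$ lies in its interior $\Omega_T$. By Eq. (6), the increase is then monotonic.

For $T'>T$, the ratio of the Fourier transforms of the two thermal kernels is the transform of a probability density proportional to $1/[\cosh(E/T')+\cos(\pi T/T')]$. Every point $F_{T'}(\mu)$ is thus a positive average of the points $F_T(\mu)$ and lies inside $\Omega_T$. With increasing temperature, $\Omega_T$ shrinks continuously from the Breit–Wigner disk to the origin. If the zero of $t$ lies in the upper half plane, there is consequently a unique *critical temperature* $T_c$, with $\Delta\alpha=2\pi$ for $T<T_c$ and $\Delta\alpha=0$ for $T>T_c$. In all other cases $\Delta\alpha=0$ at every $T>0$.

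In the notation of Ref. [3], with equal background phases $\xi_R=\xi_0$, we have $t_0=y$ and $t_1=-iz\Gamma/2$. For $\Gamma\ll T$, the values $\psi'(1/2)=\pi^2/2$ and $\psi''(1/2)=-14\zeta(3)$ give

$$
T_c=\frac{\pi z\Gamma}{8y},\qquad\left.\frac{d\alpha}{d\mu}\right|_{\mu=E_0}=\frac{14\,\zeta(3)}{\pi^3T}\,\frac{T_c}{T_c-T}. \tag{18}
$$

A rise at the center of the resonance that is sharp on the thermal scale thus requires $T$ to lie just below $T_c$. On heating through $T_c$, it turns into a sharp lapse. This could be checked in an open interferometer with a weak magnetic field through the dot or with several channels. In a time-reversal invariant single-channel dot, Eq. (5) excludes an increase by $2\pi$ per resonance altogether.

These results assume that the plunger voltage shifts the spectrum rigidly and that the interferometer is described by two paths. They do not cover interaction effects beyond that shift. The observed sequence of rises and lapses by $\pi$ [2] is compatible with our bounds, but the bounds do not explain why it is so regular. We have not tried to optimize the last term of Eq. (4), which is large when the AB signal is weak.

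To summarize, we have found the exact limits on the advance of the thermally averaged transmission phase for independent electrons. Thermal averaging removes the symmetry of the transmission zeros, but the inequality which that symmetry implies survives at all temperatures: in a time-reversal invariant single-channel dot, the total advance of the measured phase never exceeds that of the Friedel phase. The increase by $2\pi$ per resonance proposed in Ref. [3] is the largest possible in any independent-electron model of this type. It requires several channels or broken time-reversal invariance and, for a single resonance, a temperature below $T_c$.

---

[1] A. Yacoby, M. Heiblum, D. Mahalu, and H. Shtrikman, Phys. Rev. Lett. **74**, 4047 (1995).

[2] R. Schuster, E. Buks, M. Heiblum, D. Mahalu, V. Umansky, and H. Shtrikman, Nature **385**, 417 (1997).

[3] G. Hackenbroich and H. A. Weidenmüller, arXiv:cond-mat/9502033.

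[4] A. Levy Yeyati and M. Büttiker, Phys. Rev. B **52**, R14360 (1995); G. Hackenbroich and H. A. Weidenmüller, Phys. Rev. Lett. **76**, 110 (1996); A. Yacoby, R. Schuster, and M. Heiblum, Phys. Rev. B **53**, 9583 (1996).

[5] For a review, see G. Hackenbroich, Phys. Rep. **343**, 463 (2001).

[6] C. Karrasch, T. Hecht, A. Weichselbaum, J. von Delft, Y. Oreg, and V. Meden, New J. Phys. **9**, 123 (2007); T. Hecht, A. Weichselbaum, Y. Oreg, and J. von Delft, Phys. Rev. B **80**, 115330 (2009).

[7] H.-W. Lee, Phys. Rev. Lett. **82**, 2358 (1999); T. Taniguchi and M. Büttiker, Phys. Rev. B **60**, 13814 (1999); A. Levy Yeyati and M. Büttiker, Phys. Rev. B **62**, 7307 (2000).

[8] R. A. Molina, R. A. Jalabert, D. Weinmann, and Ph. Jacquod, Phys. Rev. Lett. **108**, 076803 (2012); R. A. Jalabert, G. Weick, H. A. Weidenmüller, and D. Weinmann, Phys. Rev. E **89**, 052911 (2014).

[9] Y. Oreg and Y. Gefen, Phys. Rev. B **55**, 13726 (1997).

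[10] A. Silva, Y. Oreg, and Y. Gefen, Phys. Rev. B **66**, 195316 (2002).

[11] B. Schwarz, Pacific J. Math. **32**, 203 (1970); J. Smillie, SIAM J. Math. Anal. **15**, 530 (1984).

[12] F. R. Gantmacher, *The Theory of Matrices*, Vol. 2 (Chelsea, New York, 1959), Chap. XV.

[13] I. J. Schoenberg, Acta Sci. Math. (Szeged) **12B**, 97 (1950); I. I. Hirschman and D. V. Widder, *The Convolution Transform* (Princeton University Press, Princeton, 1955).

[14] G. Pólya and I. J. Schoenberg, Pacific J. Math. **8**, 295 (1958).
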